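# Intermediate ordering in a lattice-gas model of CO adlayers on Pd(100)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the bridge-site lattice-gas model for CO on Pd(100) at low temperature. Numerical work indicated a direct transition between its $(\sqrt{5/2}\times\sqrt{5/2})R18.4^\circ$ and $c(2\sqrt2\times\sqrt2)R45^\circ$ structures. We prove that this transition does not occur at low temperature. The two crystals are separated by a region of intermediate coverage and random stacking, which extends down to $T=0$. Its width in $\mu/k_BT$ is asymptotically between $9$ and $12.6$ times $\exp(-\omega_3/k_BT)$, where $\omega_3$ is the third-neighbor repulsion. We also discuss dense adlayers and the heat of adsorption.

## I. Introduction

CO on Pd(100) is a standard test case for the statistical mechanics of chemisorbed layers. The molecules bind at bridge sites and form a $c(2\sqrt2\times\sqrt2)R45^\circ$ structure at 0.5 monolayers (ML) [1]. Liu [2] described the system by nearest-neighbor exclusion, a second-neighbor repulsion $\omega_2=0.17$ eV and a third-neighbor repulsion $\omega_3=0.03$ eV. His transfer matrix and Monte Carlo calculations gave a preliminary phase diagram. At low temperature it contains a second crystal, of coverage 0.4 ML, and a single solid-solid transition between the two.

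A single first-order line is natural for two crystals of different density, and simulations find one in a related triangular-lattice model [3]. Here, however, the crystals meet at a point with infinitely many ground states, the square and diamond tilings studied by Watson [4]. Standard Pirogov–Sinai theory [5] does not apply at such a point. Thermal defects can stabilize new phases there, as Villain and Bak argued for the ANNNI model [6]. We know of no rigorous positive-temperature result near this point of the present model.

In this paper we identify the lowest-energy defects and bound their free energy from both sides. This shows that the solid-solid line opens into an intermediate region, and locates both edges of that region within a factor $1.4$. Section II defines the model, and Sec. III states and proves the main result. Dense adlayers are treated in Sec. IV, and the heat of adsorption in Sec. V.

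## II. Lattice-gas model for CO/Pd(100) and a sum rule

We identify the bridge sites with $\mathbb Z^2$ and measure distances in the maximum norm. The coverage is $\theta=2\rho$, where $\rho$ is the number of molecules per site. Nearest-neighbor (NN) pairs are forbidden, and
$$H=\omega_2N_2+\omega_3N_3-\mu N .$$
Here $N$ counts molecules, $N_2$ counts 2NN pairs, at separation $(1,\pm1)$, and $N_3$ counts 3NN pairs, at separation $(2,0)$ or $(0,2)$. The binding energy is included in $\mu$. We assume
$$\omega_3>0,\qquad 3\omega_3<\omega_2\le\infty .$$
This includes the fitted parameters of Ref. [2], and also the limit $\omega_2=\infty$ used for its phase diagram.

Say that a molecule *covers* its own site and the four NN sites. Let $c(x)$ be the number of molecules covering $x$, and put $\phi=\frac12(c-1)(c-2)\ge0$. A 2NN pair covers two sites in common, and a 3NN pair covers one. On a torus of $V$ sites this gives
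$$\sum_x\phi(x)=2N_2+N_3-5N+V, \tag{1}$$
and therefore
$$H=\omega_3\sum_x\phi(x)+(\omega_2-2\omega_3)N_2-(\mu-5\omega_3)N-\omega_3V. \tag{2}$$
A *hole* is an uncovered site. A *contact* is the lower molecule of a 2NN pair. Both are called *defects*. At $\mu=5\omega_3$ the ground states are the configurations without defects.

With $\beta=1/k_BT$, define $\varepsilon$, $\delta$ and the excess pressure $p$ by
$$\varepsilon=e^{-\beta\omega_3},\qquad \beta(\mu-5\omega_3)=\delta\varepsilon,\qquad p=\lim_{V\to\infty}\frac{\ln Z}{V}-\beta\omega_3 .$$

We use two standard facts [7]. First, $p/\varepsilon$ is convex in $\delta$, and the density of any translation-invariant Gibbs state is a subgradient. Second, in such a state the pressure equals the entropy per site $h$ plus the mean logarithmic weight per site. Choose $0<\sigma\le1/8$ with $\omega_2-2\omega_3\ge(1+\sigma)\omega_3$. Then Eq. (2) gives
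$$p\le h+[\nu_h+(1+\sigma)\nu_c]\ln\varepsilon+\delta\varepsilon\rho, \tag{3}$$
where $\nu_h$ and $\nu_c$ are the densities of holes and contacts.

## III. Ordering between 0.4 and 0.5 ML

Two limits of the model with $\omega_2=\infty$ are well studied. For $\omega_3=0$ the dense phase is columnar, as indicated numerically by Ree and Chesnut [8] and proved by Hadas and Peled [9]. For $\omega_3=\infty$, Bellemans and Nigam [10] found a first-order transition to the 0.4 ML crystal. We study the competition between this crystal and the 0.5 ML crystal at finite $\omega_3$.

Introduce the knight steps
$$e_1=(2,1),\quad e_2=(1,2),\quad e_3=(-1,2),\quad e_4=(-2,1).$$
A bi-infinite word $a$ in the letters $1,2$ defines a path of such steps, and so does a word $b$ in the letters $3,4$. The sums of a point on one path and a point on the other are the vertices of a tiling by rhombi, which we call a *stacking*. The letter pairs $(1,3)$ and $(2,4)$ give squares of area 5. The pairs $(1,4)$ and $(2,3)$ give diamonds of area 4. These are the tilings of Ref. [4].

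Constant words give the two crystals. The *square crystal* is the $(\sqrt{5/2}\times\sqrt{5/2})R18.4^\circ$ structure, and the *diamond crystal* is the $c(2\sqrt2\times\sqrt2)R45^\circ$ structure.

**Theorem.** Let
$$F_\gamma(\delta)=\max\Big\{\frac\delta5,\ \frac{2\delta+\gamma}9,\ \frac\delta4\Big\}.$$
For every fixed $\delta$,
$$F_1(\delta)\le\liminf_{T\to0}\frac p\varepsilon\le\limsup_{T\to0}\frac p\varepsilon\le F_{7/5}(\delta). \tag{4}$$
Let $P_0$ be any weak limit of translation-invariant Gibbs states as $T\to0$ at fixed $\delta$. Then $P_0$ is supported on stackings, and the following hold.

1. If $\delta<-7$, then $P_0$ is a mixture of perfect square crystals.
2. If $\delta>28/5$, then $P_0$ is a mixture of perfect diamond crystals.
3. If $-5<\delta<4$, the coverage of $P_0$ satisfies
$$\frac25+\frac{2(5+\delta)}{45(7+\delta)}\le\theta\le\frac12-\frac{5(4-\delta)}{18(28-5\delta)}. \tag{5}$$
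Moreover, with positive probability both words $a$ and $b$ have positive entropy per letter.

At $\delta=0$, Eq. (5) gives $0.431<\theta<0.461$. Coverage is nondecreasing in $\mu$. Hence, at all sufficiently low temperatures, there is no $\mu$ at which a periodic Gibbs state with $\theta\le0.43$ coexists with one with $\theta\ge0.47$. This excludes a direct transition between the two crystals. The last assertion of the theorem also excludes an intermediate region consisting only of periodic or quasiperiodic stackings.

### A. Tilings and defects

A *cell* is one of the five polygons in the table below. Its lowest vertex is the *foot* and its highest vertex is the *top*. From the foot, the right boundary follows the word $a_\tau$ and then $b'_\tau$. The left boundary follows $b_\tau$ and then $a'_\tau$. The endpoints of all steps count as vertices.

| Type $\tau$ | Lower sides $(a_\tau,b_\tau)$ | Upper sides $(a'_\tau,b'_\tau)$ | Hole relative to foot |
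|---|---|---|---|
| kite 1 | $(1,\,4)$ | $(22,\,33)$ | $(0,2)$ |
| kite 2 | $(22,\,33)$ | $(1,\,4)$ | $(0,3)$ |
| kite 3 | $(11,\,3)$ | $(2,\,44)$ | $(1,2)$ |
| kite 4 | $(2,\,44)$ | $(11,\,3)$ | $(-1,2)$ |
| star | $(21,\,34)$ | $(12,\,43)$ | $(0,3)$ |

The four kites are rotations of one another. Inspection of the rhombi and kites shows two facts:

- At each vertex, those of the eight surrounding sites that lie in the interior angle are interior points of the tile.
- Every site of a tile is covered by one of its vertices, except for the hole of a kite.

Thus the vertices of an edge-to-edge tiling by rhombi and kites form an allowed configuration, with no contacts and one hole per kite. The next two lemmas give a local converse.

**Lemma 1.** If a hole has no other defect within distance 4, it is the hole of a cell whose vertices are occupied.

*Proof.* Put the hole at the origin. If all four sites $(\pm1,\pm1)$ are occupied, then $(2,0)$ can only be covered by $(3,0)$. The other three directions are the same, and we obtain the star.

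Otherwise, by symmetry, we may assume that $(1,1)$ is empty and covered by $(2,1)$. Then $(1,0)$ must be covered by $(1,-1)$. If $(-1,1)$ were occupied, covering $(0,2)$ and $(1,2)$ would require the forbidden pair $(0,3),(1,3)$. So $(0,1)$ is covered by $(0,2)$. It follows in turn that $(-1,1)$ is covered by $(-2,1)$, that $(-1,0)$ is covered by $(-1,-1)$, and that $(0,-2)$ is covered by $(0,-3)$. This is kite 2. ∎

**Lemma 2.** Suppose that within distance 10 of a molecule $v$ there is no contact and at most one hole.

(a) In each quadrant, $v$ has exactly one occupied knight neighbor, unless the diagonal neighbor of $v$ in that quadrant is the hole.

(b) Suppose $v+e_i$ and $v+e_j$ are occupied, with $i\in\{1,2\}$ and $j\in\{3,4\}$. Then $v+e_i+e_j$ is occupied if and only if $v$ is not the foot of a cell. The same holds after rotation by any multiple of $90^\circ$.

*Proof.* Take $v=0$. The site $(1,1)$ can only be covered by $e_1$ or $e_2$, and these two sites form a 2NN pair. This proves (a).

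For (b) there are three cases, up to reflection.

- For $(i,j)=(2,3)$, the site $(0,3)$ can only be covered by $(0,4)=e_2+e_3$.
- For $(i,j)=(1,3)$, the site $(1,2)$ can only be covered by $(1,3)=e_1+e_3$.
- For $(i,j)=(1,4)$, the site $(0,2)=e_1+e_4$ can only be covered by itself or by $(0,3)$. The latter would make both $(\pm1,2)$ holes.

So $e_i+e_j$ is occupied unless the first site named in the relevant case is the hole. If it is, Lemma 1 and the molecules already present force a cell with foot $v$: kite 2 or the star in the first case, kite 3 in the second, and kite 1 in the third. Conversely, if $v$ is a foot, then $e_i+e_j$ is the hole or a NN of it, and is empty. ∎

Write $Av$ and $Bv$ for the knight neighbors of $v$ in the first and second quadrants. We need three consequences of the lemmas.

*Ground states.* Without defects, $A$ and $B$ are commuting bijections of the set of molecules. The step of each is constant along orbits of the other. The points $A^iB^jv$ therefore form a stacking. It covers every site, so there are no further molecules.

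*Reconstruction.* Suppose that within distance 20 of a site $u$ there is no contact and at most one hole. Then $u$ is occupied if and only if one of the following holds:

- $u$ is a vertex of a cell, other than its foot;
- $u=v+e_i+e_j$, where $v$, $v+e_i$ and $v+e_j$ are occupied and $v$ is not a foot.

Indeed, a molecule not of the first kind is neither a top nor diagonal to the hole, so Lemma 2 applies in the downward direction. The converse is Lemma 2(b). Thus the occupation of $u$ is determined by the lower rows, together with the types of the cells whose feet lie in those rows.

*Surroundings of an isolated cell.* Prolong the four sides of the cell by knight steps, and fill the eight outer regions with rhombi using Lemma 2. The exceptions in that lemma concern only directions pointing into the cell, so the filling continues as long as no other defect is near. Opposite edges of a rhombus carry the same letter. Hence the words above the cell are obtained from those below it by the single replacements
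$$a_\tau\to a'_\tau,\qquad b_\tau\to b'_\tau. \tag{6}$$

### B. Lower bound on the pressure

The perfect crystals give $p\ge\delta\varepsilon/5$ and $p\ge\delta\varepsilon/4$. For the remaining branch of $F_1$ we construct a random tiling containing kites.

Fix an integer $m\ge1$ and a number $\kappa>0$. Let $\ell=\lfloor(8m/\varepsilon)^{1/2}\rfloor$. An *input* is a pair of words $(a,b)$, each of length $\ell$. A *plan* for this input is an unordered collection of $m$ kites of each of the four types. Each kite is assigned an occurrence of $a_\tau$ in $a$ and an occurrence of $b_\tau$ in $b$, and all these occurrences are disjoint.

A plan defines a tiled block with lower sides $a$ and $b$. Cut both words into pieces, consisting of the chosen occurrences and the remaining single letters. Fill the resulting grid from the bottom. Where two pieces assigned to the same kite meet, lay that kite and make the replacements (6). Elsewhere lay rhombi. Each tile is laid on a path that is a graph over the horizontal axis, so tiles do not overlap.

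The upper sides of the block form the *output* $(a',b')$. Both words again have length $\ell$, because the four kite types are equally represented. Exchanging types $1\leftrightarrow2$ and $3\leftrightarrow4$ gives a bijection between plans from $(a,b)$ to $(a',b')$ and plans in the opposite direction.

Let $\varepsilon\to0$. By the law of large numbers, all but a fraction $o(1)$ of the inputs contain each given word $w$ of length one or two $(1+o(1))2^{-|w|}\ell$ times. Such inputs have $(1+o(1))M$ plans, where
$$M=\frac{(\ell^2/4)^m(\ell^2/16)^m(\ell^2/8)^{2m}}{(m!)^4}=\frac{(\ell^2/8)^{4m}}{(m!)^4}.$$
No input has more than $8^{4m}M$ plans. Call a plan *admissible* if its input and its output each have at most $(1+\kappa)M$ plans. These estimates and the reversal bijection show that all but a fraction $o(1)$ of the plans are admissible.

Given an input, choose each of its admissible plans with probability $1/[(1+\kappa)M]$. With the remaining probability, fill the block with rhombi only. The transition matrix from input to output is symmetric, so it preserves the uniform distribution. For a uniform input, the probability $r$ of using kites tends to $1/(1+\kappa)$.

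Now build an $L\times L$ array of blocks. Take independent uniform words on its two lower sides, and use outputs as inputs for the next blocks. By induction, the words along every staircase through the array are independent and uniform. (This is the invariance familiar from Burke's theorem [11].)

In particular, each of the four sides of the array consists of independent uniform letters. Their mean steps are $(\pm3/2,3/2)$. As $L\to\infty$ at fixed $\varepsilon$, with probability tending to one the array fills all but $o(L^2)$ sites of a fixed parallelogram $\Lambda$ containing it, with
$$|\Lambda|=\tfrac92L^2\ell^2+o(L^2).$$
Conditioning on this event changes entropy and energy by $o(L^2)$.

Given the boundary words, the configuration determines all the plans. To recover them, trace the block sides along knight steps, and trace each kite back to its two pieces along strips of rhombi. The entropy is therefore at least $L^2r\ln M$.

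There are no contacts, so $c\le2$, and $5N-N_3$ is the number of covered sites. The Boltzmann weight is thus $e^{\delta\varepsilon N}\varepsilon^{-\#\text{covered}}$. Each block contributes $\ell^2+O(m\ell)$ molecules and, on average, $4mr$ holes. The Gibbs variational inequality in $\Lambda$ gives
$$\tfrac92\ell^2p\ \ge\ r(\ln M+4m\ln\varepsilon)+\delta\varepsilon\,[\ell^2+O(m\ell)] .$$
Since $\varepsilon\ell^2\to8m$,
$$\liminf_{T\to0}\frac p\varepsilon\ge\frac29\Big[\delta+\frac{\ln(m^m/m!)}{2m(1+\kappa)}\Big].$$
Letting $m\to\infty$ and $\kappa\to0$ yields $(2\delta+1)/9$. This proves the lower bound in Eq. (4).

### C. Upper bound on the pressure

We estimate the entropy by scanning the lattice upward, and again by scanning it downward. Averaging the two estimates produces square-root overlaps, similar to those in the Donsker–Varadhan functional [12].

Fix an integer $k\ge1$, a number $\kappa>0$ and a large integer $R$. Call a hole *lone* if no other defect lies within distance $100R$. Call all other defects *stray*. Order the sites row by row from below. Constants $C$ may depend on $R$ but not on $\varepsilon$.

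*Stray defects.* Let $Y_x$ record the configuration within distance $100R$ of $x$ if $x$ is a stray defect, and let it be blank otherwise. A stray defect is *leading* if no earlier stray defect lies within distance $100R$. Let $\nu_1$ and $\nu_2$ be the densities of leading and nonleading stray defects.

The record $Y_x$ is blank unless $x$ is leading or an earlier record within distance $100R$ is nonblank. The entropy per site of $Y$ therefore satisfies
$$h(Y)\le H_2(\nu_1)+C(\nu_1+\nu_2),$$
where $H_2$ is the binary entropy.

Every leading hole has a nonleading stray defect within distance $100R$. Each nonleading defect serves at most four leading holes, since these are more than $100R$ apart. So leading holes have density at most $4\nu_2$. Because $\sigma\le1/8$, stray defects contribute at most $[(1+\sigma)\nu_1+\nu_2/2]\ln\varepsilon$ to Eq. (3). For small $\varepsilon$, the sum of this term and $h(Y)$ is at most
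$$\max_{\nu_1}\big[H_2(\nu_1)+\nu_1\ln(e^C\varepsilon^{1+\sigma})\big]=\ln(1+e^C\varepsilon^{1+\sigma})=o(\varepsilon). \tag{7}$$

*Lone holes.* Let $\tau_x$ be the type of the lone hole's cell with foot $x$, and put $\tau_x=0$ if there is none. Given $Y$, the occupation of a site is determined by the earlier occupations and the earlier values of $\tau_x$. Near a stray defect it is recorded in $Y$, and elsewhere the reconstruction rule applies. The chain rule for entropy gives
$$h\le h(Y)+H(\tau_0\mid\text{occupations of the origin and of all lower rows}). \tag{8}$$

At a molecule $v$, define the *lower words* as follows. Read $R$ steps in each direction along the $A$-path through $B^{-3R}v$, and along the $B$-path through $A^{-3R}v$. The words are undefined if a required knight neighbor is missing or not unique. They depend only on $v$ and the rows below it, within distance $8R$. Define *upper words* in the same way from $B^{3R}v$ and $A^{3R}v$.

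Let $f(w)$ be $\kappa$ plus the frequency of $w$ in the appropriate lower word. Define $f^*(w)$ likewise from the upper words.

Suppose the origin is occupied and its lower words read $\xi a_\tau$ and $\zeta b_\tau$. Here $\xi$ and $\zeta$ are the $k$ letters preceding the midpoints of the two words. Put
$$\lambda_\tau=(1+\kappa)\left[\frac{f(\xi a'_\tau)\,f(\zeta b'_\tau)}{f(\xi a_\tau)\,f(\zeta b_\tau)}\right]^{1/2}.$$
In all other cases put $\lambda_\tau=0$. By Sec. III A, $\lambda_\tau>0$ whenever $\tau_0=\tau$.

The conditional entropy in Eq. (8) is at most the cross-entropy with any trial distribution. Assign relative weight $\varepsilon\lambda_\tau$ to type $\tau$, and relative weight 1 to $\tau_0=0$. The resulting bound is
$$\varepsilon\Big\langle\sum_\tau\lambda_\tau\Big\rangle-\big\langle\mathbf 1_{\tau_0\ne0}\ln(\varepsilon\lambda_{\tau_0})\big\rangle .$$
Its $\ln\varepsilon$ term cancels the energy of the lone holes in Eq. (3). With Eq. (7), we get
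$$p\le\delta\varepsilon\rho+\varepsilon\Big\langle\sum_\tau\lambda_\tau\Big\rangle-\big\langle\mathbf 1_{\tau_0\ne0}\ln\lambda_{\tau_0}\big\rangle+o(\varepsilon). \tag{9}$$

Repeat the argument from above, marking cells at their tops. If the upper words read $\xi a'_\tau$ and $\zeta b'_\tau$ immediately before their midpoints, use
$$\lambda^*_\tau=(1+\kappa)\left[\frac{f^*(\xi a_\tau)\,f^*(\zeta b_\tau)}{f^*(\xi a'_\tau)\,f^*(\zeta b'_\tau)}\right]^{1/2},$$
and otherwise put $\lambda^*_\tau=0$.

For the cell of a lone hole, Eq. (6) shows that $\xi$ and $\zeta$ are the same at the foot and the top. It also shows that $f^*-f=O(k/R)$. Hence $\lambda_\tau(\text{foot})\,\lambda^*_\tau(\text{top})\ge1$ once $R$ is large in terms of $k$ and $\kappa$. By translation invariance, the logarithmic terms in Eq. (9) and its downward version then have a nonpositive sum. Averaging gives
$$\frac p\varepsilon\le\delta\rho+\frac12\Big\langle\sum_\tau(\lambda_\tau+\lambda_\tau^*)\Big\rangle+o(1). \tag{10}$$

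*The limit $T\to0$.* Take any sequence along which the Gibbs states converge to a measure $P_0$, of density $\rho_0$. Since $p\ge\delta\varepsilon/4$ and $h\le\ln2$, Eq. (3) forces the defect densities to zero. So $P_0$ is supported on stackings. The functions in Eq. (10) are bounded and local, so their means converge.

Let $E$ denote expectation in $P_0$ given a molecule at the origin. The maps $A$ and $B$ are bijections of the molecules that commute with translations. Therefore $E$ is invariant under shifting either word separately. By the ergodic theorem, every finite word $w$ has a limiting frequency $q(w)$, which may be random.

Average over both shifts. Conditional on the frequencies, the probability of seeing $w$ in $a$ and $w'$ in $b$ at prescribed positions is then $q(w)q(w')$. Letting $R\to\infty$ and then $\kappa\to0$ in Eq. (10), we obtain along the chosen sequence
$$\limsup\frac p\varepsilon\le\rho_0\,E[\delta+G_k], \tag{11}$$
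where
$$G_k=\sum_\tau Q(a_\tau,a'_\tau)\,Q(b_\tau,b'_\tau),\qquad Q(w,w')=\sum_{|\xi|=k}\sqrt{q(\xi w)\,q(\xi w')} .$$
The fraction of diamonds is $s=q(1)q(4)+q(2)q(3)$. There is one rhombus per molecule, so
$$\rho_0\,E[5-s]=1. \tag{12}$$

*Bounding the overlaps.* Take $k=1$. The Cauchy–Schwarz inequality gives $G_1\le\sqrt{K_aK_b}$, where
$$K_a=Q(21,12)^2+2Q(1,22)^2+2Q(2,11)^2,$$
and $K_b$ is defined in the same way from $b$.

Write $x=q(12)=q(21)$, $y=q(11)$, $z=q(22)$ and $g=q(211)\le x$. Cauchy–Schwarz gives $Q(21,12)\le x$, and also
$$Q(2,11)^2=\Big(\sqrt{x(y-g)}+\sqrt{zg}\Big)^2\le\Big(x+\frac{7z}{10}\Big)\Big(y-g+\frac{10g}7\Big)\le\Big(x+\frac{7z}{10}\Big)\Big(y+\frac{3x}7\Big).$$
Exchanging $y$ and $z$ bounds $Q(1,22)^2$. Hence
$$K_a\le\frac{19}7x^2+\frac{13}5x(y+z)+\frac{14}5yz\le\frac{14}5(x+y)(x+z)=\frac{14}5q(1)q(2).$$
Likewise $K_b\le\frac{14}5q(3)q(4)$. Both $s$ and $1-s=q(1)q(3)+q(2)q(4)$ are at least $2\sqrt{q(1)q(2)q(3)q(4)}$. Therefore
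$$G_1\le\tfrac75\min(s,1-s).$$

Put $F=F_{7/5}(\delta)$. Equations (11) and (12) now give
$$\limsup\frac p\varepsilon-F\le\rho_0\,E\Big[\delta+\tfrac75\min(s,1-s)-F\,(5-s)\Big]. \tag{13}$$
The bracket is linear on $[0,\frac12]$ and on $[\frac12,1]$. By the definition of $F$, it is nonpositive at $s=0,\frac12,1$. Every sequence of Gibbs states has a convergent subsequence, so this proves the upper bound in Eq. (4).

### D. Coverage and stacking disorder

If $\delta<-7$, the lower bound shows that the left side of Eq. (13) vanishes. The bracket is strictly negative for $s>0$, so $s=0$ almost surely. By stationarity, letters of zero frequency almost surely do not occur. The stacking is therefore a perfect square crystal. For $\delta>28/5$, the same argument gives $s=1$. This proves statements 1 and 2.

Now let $-5<\delta<4$. By Eq. (4), $p/\varepsilon$ tends to $-7/5$ at $\delta=-7$ and to $7/5$ at $\delta=28/5$. Convexity and the lower bound give
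$$\frac{(2\delta+1)/9+7/5}{\delta+7}\le\rho_0\le\frac{7/5-(2\delta+1)/9}{28/5-\delta},$$
which is Eq. (5).

Finally, $a_\tau$ and $a'_\tau$ always begin with different letters. Hence
$$Q(a_\tau,a'_\tau)\le\sum_{|\xi|=k}\sqrt{q(\xi1)q(\xi2)}\le\sqrt{h_k},$$
where $h_k$ is the conditional entropy of a letter given its $k$ predecessors, computed from $q$. The last step uses Cauchy–Schwarz and $H_2(t)\ge t(1-t)$. The same bound holds for $b$.

Suppose that, almost surely, at least one of the two words had zero entropy. Then $G_k\to0$ as $k\to\infty$. Since $G_k\le5$, Eq. (11) would give
$$\limsup p/\varepsilon\le\rho_0\delta\le\max(\delta/5,\delta/4)<F_1(\delta),$$
contradicting the lower bound. This completes the proof of the theorem. ∎

## IV. Structure of dense CO adlayers

The sum rule also fixes the ground-state energy above 0.5 ML when $\omega_2$ is finite. Such energies belong to the classical work of Kanamori and Kaburagi [13], and we claim no novelty for them. We give the short derivation because it bears on a question raised in Ref. [2].

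Equation (1), a count over unit squares, and a count over three consecutive sites along each axis give, respectively,
$$2N_2+N_3\ge5N-V,\qquad N_2\ge4N-V,\qquad N_3\ge6N-2V .$$
Use the first two inequalities for $\rho\le1/3$ and the last two for $\rho\ge1/3$. The minimum interaction energy per site is
$$e(\rho)=\begin{cases}0,&0\le\rho\le1/5,\\ \omega_3(5\rho-1),&1/5\le\rho\le1/4,\\ \omega_2(4\rho-1)+\omega_3(1-3\rho),&1/4\le\rho\le1/3,\\ \omega_2(4\rho-1)+\omega_3(6\rho-2),&1/3\le\rho\le1/2.\end{cases}$$
At the endpoints it is attained by the empty lattice, the two crystals, the diagonal stripes $x_1\equiv x_2\pmod3$, and the checkerboard. Mixtures attain it in between.

The domain-wall structures of Berndt and Bradshaw [14] are invariant under a 3NN translation, so they have $N_3\ge N$. Their energy is at least $\omega_2(4\rho-1)+\omega_3\rho$, which exceeds $e(\rho)$ throughout $1/2<\theta<4/5$. They are therefore not ground states of this model in that range. This is consistent with their absence from the simulations of Ref. [2].

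## V. Heat of adsorption

Let $E_b$ be the binding energy of an isolated molecule. At $T=0$ the differential heat of adsorption is $E_b-e'(\rho)$:

| Coverage | Heat of adsorption | Reduction for the parameters of Ref. [2] |
|---|---|---|
| $0<\theta<2/5$ | $E_b$ | $0$ |
| $2/5<\theta<1/2$ | $E_b-5\omega_3$ | $0.15$ eV |
| $1/2<\theta<2/3$ | $E_b-4\omega_2+3\omega_3$ | $0.59$ eV |
| $2/3<\theta<1$ | $E_b-4\omega_2-6\omega_3$ | $0.86$ eV |

As $\omega_3\to0$ this reduces to the single step found in Ref. [2].

The second plateau might suggest coexistence of the two crystals. The theorem shows that this interpretation fails at small positive temperature. The rise of the isotherm from 0.4 to 0.5 ML is spread over a range of $\beta\mu$ whose width is asymptotically between $9e^{-\beta\omega_3}$ and $12.6e^{-\beta\omega_3}$.

## VI. Summary

We have proved that the 0.4 ML and 0.5 ML crystals of the CO/Pd(100) lattice gas do not coexist at low temperature. Kite-shaped defects lower the free energy of random stackings at first order in $e^{-\beta\omega_3}$, while the crystals gain nothing at this order. In units of $k_BTe^{-\beta\omega_3}$, measured from $\mu=5\omega_3$, the intermediate region begins between $-7$ and $-5$ and ends between $4$ and $5.6$. The result holds for both parameter choices of Ref. [2], and corrects the low-temperature end of the phase diagram proposed there.

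The analysis is asymptotic and gives no explicit threshold temperature. Its structural statements concern zero-temperature limits of Gibbs states. It does not determine the order of the bounding transitions, or whether the intermediate region is connected to the ordinary fluid.
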